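\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Can a Conserved Density be Positive\\ in Supersymmetric Quantum Cosmology?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the supersymmetry constraints of quantum cosmology admit a
conserved probability current. We treat FRW models with any number of scalar
supermultiplets, any K\"ahler potential and any superpotential. The current may
have arbitrary coefficients and any finite number of derivatives. For $k=+1$, if
the scalar potential is nonpositive at some point, we prove that every
nonnegative conserved charge vanishes on all wave packets. When a scalar field
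is the clock, nonnegative densities vanish on wave packets for every potential.
The argument also covers the Bianchi IX models of Bene and Graham. A conserved,
nondegenerate Hermitian form on wave packets does exist in all these FRW models.
\end{abstract}

The constraints of $\mathcal N=1$ supergravity stand to the Wheeler--DeWitt
equation much as the Dirac equation stands to the Klein--Gordon equation
\cite{Teit}. Dirac's equation has a conserved current with a positive density.
One may therefore hope that the first-order supersymmetry constraints supply a
probability density for the wave function of the universe. We prove that they
cannot do so for the propagating states of a large class of models. The class
includes the closed FRW models with a Minkowski or anti-de Sitter vacuum.

The closest earlier work examined particular candidates. Bene and Graham
\cite{BG} derived families of conserved currents in $\mathcal N=2$ Bianchi
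models. They found positive densities only when their superpotential vanishes,
and left the general question open. Moniz \cite{M1,M2} studied the $k=+1$ FRW
model with one supermultiplet and no superpotential. He found that two natural
bilinear relations are not of divergence form, and inferred that conserved
currents are generically unavailable. Neither analysis excludes other currents,
and we know of no later one that does. Without supersymmetry, Kucha\v r
\cite{Ku} excluded conserved quantities linear in the momenta in full
geometrodynamics. Positive probabilities have been obtained by nonlocal means,
namely conditioning \cite{RV} and group averaging \cite{HS,HM}. Our results do
not conflict with these constructions.

We represent the fermions by differential forms, following Witten \cite{Wi}, on
the K\"ahler cone of superconformal supergravity \cite{FVP}. Let the scalars
$\phi^I$ range over a connected open set $M\subset\mathbb C^n$, $n\ge1$, with
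real coordinates $y^i$. Given a smooth K\"ahler potential $K$ and a holomorphic
superpotential $W$, put
\[
g=\tfrac13K_{I\bar J}\,d\phi^Id\bar\phi^J,\qquad
V=e^K\big(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2\big),\qquad D_IW=W_I+K_IW .
\]
The scale factor is $a=e^t$, and minisuperspace is $\mathbb R\times M$ with
metric $-dt^2+g$. We take $k=0$ or $+1$, set $8\pi G=\hbar=1$ and
$\sigma^2=2\pi^2$, and write
\[
c=6k\sigma^2,\qquad w=ca^2 .
\]
Introduce a real variable $\vartheta$ and put $X=a\,e^{K/6+i\vartheta}$. The cone
has complex coordinates $(\ln X,\phi^I)$ and K\"ahler form
$\Omega=-\frac i2\partial\bar\partial a^2$. If we write
$\theta=d\ln X-\frac13\partial K=dt+i\eta$, its metric is
$a^2(-dt^2-\eta^2+g)$. With $\cW=\sigma^2X^3W$, the supersymmetry generators are
\begin{equation}
Q=\partial+\tfrac12\,\partial w\wedge{}+d\bar\cW\wedge{},\qquad
\bar Q=\bar\partial-\tfrac12\,\bar\partial w\wedge{}+d\cW\wedge{},
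\label{Q}
\end{equation}
together with their formal adjoints $Q^*,\bar Q^*$ in the indefinite Hermitian
product $\langle\,,\rangle$ of forms. The Lorentz generators are the Lefschetz
operators $L=\Omega\wedge{}$, $\Lambda=L^*$ and
$\Sigma=[L,\Lambda]=\deg-(n+1)$. The variable $\vartheta$ is removed by the
operator $R$, which equals $-i\partial_\vartheta-\frac32(p-q)$ on forms of type
$(p,q)$. We call a form \emph{invariant} if $L$, $\Lambda$ and $R$ annihilate
it. An invariant form is a finite set of functions of $(t,y)$, and for such
forms we omit the $\vartheta$ integral in $\langle\,,\rangle$. A
\emph{physical state} is a smooth invariant form $\Psi$ annihilated by all four
supersymmetry generators.

This algebra closes without anomaly. From (\ref{Q}) we have $Q^2=\bar Q^2=0$,
$[L,Q]=[L,\bar Q]=0$ and $\{Q,\bar Q\}=-\partial\bar\partial w\wedge{}=-2icL$.
The K\"ahler identities, which hold in any signature, give
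\begin{equation}
[\Lambda,Q]=i\bar Q^*,\quad[\Lambda,\bar Q]=-iQ^*,\quad
[L,Q^*]=i\bar Q,\quad[L,\bar Q^*]=-iQ .
\label{KI}
\end{equation}
Define $H=\{Q,Q^*\}+\{\bar Q,\bar Q^*\}$. Commuting $\Lambda$ with $Q^2$ and
with $\{Q,\bar Q\}$ yields
\[
\{Q,\bar Q^*\}=0,\qquad \{Q,Q^*\}=\tfrac12H-c\Sigma,\qquad
\{\bar Q,\bar Q^*\}=\tfrac12H+c\Sigma .
\]
Since $Q$ commutes with $\{Q,Q^*\}$, we get $[H,Q]=2cQ$, and likewise
$[H,\bar Q]=-2c\bar Q$. Also $[R,Q]=-\frac32Q$ and $[R,\bar Q]=\frac32\bar Q$,
while $H$ commutes with $L$, $\Lambda$ and $R$.

The operator $H$ is the anticommutator of
$Q+\bar Q=d+iw\eta\wedge{}+d(\cW+\bar\cW)\wedge{}$ with its adjoint. By the
Weitzenb\"ock formula it equals $-(\nabla+iw\eta)^2+|d(\cW+\bar\cW)|^2$ plus
algebraic terms. These are linear in the Riemann tensor, in $d(w\eta)=-2c\Omega$
and in the Hessian of $\cW+\bar\cW$, so in an orthonormal frame they scale as
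$a^{-2}$, $a^0$ and $a$. From $d\cW=\sigma^2X^3(3W\theta+D_IW\,d\phi^I)$ we find
$|d(\cW+\bar\cW)|^2=12\sigma^4a^4V$. Use the coframe $a(dt,\eta,e^i)$, with
$e^i$ orthonormal for $g$. On invariant forms, where $\partial_\vartheta$ acts
algebraically, the Wheeler--DeWitt operator $P=a^2H$ is then
\begin{equation}
P=\partial_t^2-g^{ij}\partial_i\partial_j-w^2+12\sigma^4a^6V
+b^\mu\partial_\mu+m_0+a^2m_2+a^3m_3 .
\label{P}
\end{equation}
Here $b^\mu,m_0,m_2,m_3$ are smooth matrix functions of $y$. Only $m_3$ depends
on $W$, and it does so linearly. The first four terms are the Friedmann
constraint with potential $V$.

We take (\ref{Q}) as the definition of the quantum model, and do not rederive
its fermionic terms from the four-dimensional action. The proof of our main
theorem works for any matrices $b^\mu,m_j$ in (\ref{P}), so it is insensitive to
those terms. The model can also be compared directly with that of \cite{M1,M2}.
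For $n=1$ the general invariant form is
\[
\Psi=A\,\bar X^3\bar\theta\wedge d\bar\phi+iB\,\theta\wedge d\bar\phi
+C\big(\omega+\tfrac i2\theta\wedge\bar\theta\big)-iD\,\bar\theta\wedge d\phi
+E\,X^3\theta\wedge d\phi ,
\]
where $\omega=\frac i6\partial\bar\partial K$ and $d\theta=-2i\omega$. Put
$\lambda=12/K_{\phi\bar\phi}$. For $W=0$ the constraints read
\begin{gather}
(\partial_t+w)A=\partial_\phi A=0,\qquad
(\partial_t-w)E=\partial_{\bar\phi}E=0,\label{AE}\\
(\partial_t-w)B=\partial_{\bar\phi}C,\qquad
(\partial_t+w)D=\partial_\phi C,\label{BD}\\
(\partial_t+\delta+w)C=\lambda\,\partial_\phi B,\qquad
(\partial_t+\delta-w)C=\lambda\,\partial_{\bar\phi}D,\label{CC}
\end{gather}
with $\delta=2$. In eqs.\ (12)--(17) of \cite{M2}, where $K=\ln(1+\phi\bar\phi)$,
replace $B,C,D$ by $-\sqrt3a^3e^{-K/2}B$, $a^3e^{-3K/2}C$ and
$\sqrt3a^3e^{-K/2}D$. The result is exactly (\ref{AE})--(\ref{CC}), but with
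$\delta=-4$.

This constant is fixed by consistency. Apply $\partial_t-w$ to the first
equation in (\ref{CC}) and $\partial_t+w$ to the second, and subtract. By
(\ref{BD}) we obtain $(2-\delta)wC=0$. So for $k=+1$ and $\delta\ne2$ there is
an extra constraint $C=0$, as found in \cite{M2}. The density
$e^{w}(|A|^2+|D|^2)+e^{-w}(|B|^2+|E|^2)$ is then conserved with zero flux, since
nothing propagates. The question is a dynamical one only for $\delta=2$.

For every $K$, $k$ and $\delta$, a conserved current does follow directly from
these first-order equations. If $\Psi_1,\Psi_2$ are two solutions, (\ref{BD})
and (\ref{CC}) give
\[
\partial_t(B_1D_2)-\partial_\phi(B_1C_2)-\partial_{\bar\phi}(C_1D_2)
=-\lambda^{-1}(\partial_t+2\delta)(C_1C_2).
\]
The right side is symmetric in the two states. Hence
\begin{equation}
\partial_t(B_1D_2-B_2D_1)-\partial_\phi(B_1C_2-B_2C_1)
-\partial_{\bar\phi}(C_1D_2-C_2D_1)=0 .
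\label{bil}
\end{equation}
Thus the product $B\cdot D$ tried in \cite{M1} becomes a conserved density once
it is antisymmetrized. The real difficulty is positivity.

To state it we return to arbitrary $n$, $K$ and $W$, and construct the
propagating states. As in \cite{BG,CG,HS}, we apply the supersymmetry generators
to an auxiliary solution of the Wheeler--DeWitt equation. Put
\[
S=\bar QQ^*,\qquad T=S^*S=Q\bar Q^*\bar QQ^* .
\]

\begin{lemma}\label{L1}
If $f$ is invariant and $Pf=0$, then $Tf$ is a physical state. At each real null
covector $\xi\neq0$, the leading symbol of $T$ maps the invariant vectors onto
those annihilated by the leading symbols of all four generators. The latter
space is not zero.
\end{lemma}

\noindent\emph{Proof.} By (\ref{KI}), $S$ commutes with $L$ and $\Lambda$. Also
$[H,S]=-4cS$ and $[R,S]=3S$. So $T$ commutes with $L,\Lambda,R$ and $H$. The
form $u=Sf$ satisfies $Lu=\Sigma u=\bar Qu=0$ and $Hu=-4cu$. Now
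$Tf=Q\bar Q^*u$ is annihilated by $Q$, and
\[
\bar Q\,Tf=-2icL\bar Q^*u-Q\{\bar Q,\bar Q^*\}u=-2cQu+2cQu=0 .
\]
The other two constraints follow from (\ref{KI}).

Pull $\xi$ back to the cone and let $\zeta$ be its $(1,0)$ part. The four
symbols are exterior multiplication and contraction with $\zeta$ and
$\bar\zeta$. They are linearly independent, and they anticommute because $\xi$
is null. They can therefore be completed to four pairs of fermionic creation and
annihilation operators. Hence their common kernel is the range of their product,
which is the symbol of $T$. This symbol commutes with $L$ and $\Lambda$, so by
complete reducibility the same holds among invariant vectors. Finally, let
$\zeta,\epsilon_1,\dots,\epsilon_{n-1}$ be a basis of the $(1,0)$ covectors
whose contraction with $\bar\zeta$ vanishes. Then
$\bar\zeta\wedge\zeta\wedge\epsilon_1\wedge\dots\wedge\epsilon_{n-1}$ is
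primitive, has degree $n+1$, and lies in the common kernel. \done

The operator $P$ is normally hyperbolic. Any compactly supported Cauchy data at
one value of $t$ therefore give a solution $f$ on a thin slab, with compact
spatial support \cite{BGP}. We call the states $Tf$ so obtained \emph{wave
packets}. By Lemma \ref{L1} the symbol of $T$ does not vanish on the null cone.
So there are nonzero wave packets of arbitrarily small support around any point
of any slice. They carry every polarization that the constraints allow at high
frequency.

A \emph{conserved current of order $N$} is a vector density $J^\mu(\Psi)$ with
$\partial_\mu J^\mu=0$ for all locally defined physical states. Its components
are Hermitian forms in $\Psi$ and its derivatives up to order $N$, with
arbitrary smooth coefficients on $\mathbb R\times M$. Any measure is absorbed in
these coefficients, and no symmetry or growth condition is imposed on them. The
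\emph{charge} is $\int J^t\,dy$. Dirac's current has order $0$ and the
Klein--Gordon current has order $1$.

\begin{theorem}\label{T1}
Let $n\ge1$, $K$ and $W$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $V<0$ at some point, or that $k=+1$ and $V\le0$ at some
point. If the charge of a conserved current of any order is nonnegative on all
wave packets, then it is zero on all wave packets.
\item[(b)] Let $k=+1$, with no condition on $V$. For each $N$ there is
$\varepsilon_N>0$ such that the same conclusion holds for currents of order $N$
when the superpotential is $\varepsilon W$, $0\le\varepsilon<\varepsilon_N$.
\item[(c)] Let $k=0$ or $+1$, with no condition on $V$. Let a function $\tau$
have spacelike gradient in an open set, as $\mathrm{Re}\,\phi^1$ does. If a
conserved current has $J^\mu\partial_\mu\tau\ge0$ there for all local physical
states, then $J^\mu\partial_\mu\tau$ vanishes there on all wave packets.
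\end{enumerate}
\end{theorem}

The theorem rests on a general fact about second-order systems. On a box in
$\mathbb R^d$, $d\ge3$, with coordinates $x=(\tau,y)$, consider
\begin{equation}
P=\partial_\tau^2-b\,\partial_\tau-\cE,\qquad
\cE=h^{ij}\partial_i\partial_j+(\text{lower order in }\partial_y),
\label{gen}
\end{equation}
acting on $\mathbb C^r$-valued functions. Here $h^{ij}(x)$ is smooth, real,
symmetric and nondegenerate, of any signature. The other coefficients are smooth
matrices. For $F=(f,\partial_\tau f)$ the equation $Pf=0$ reads
$\partial_\tau F=\cA F$, where
$\cA=\big(\begin{smallmatrix}0&1\\ \cE&b\end{smallmatrix}\big)$.
A \emph{charge operator} is a $2r\times2r$ matrix $G$ of differential operators
in $y$, with coefficients smooth in $x$, such that
\begin{equation}
\partial_\tau G+\cA^\dagger G+G\cA=0 .
\label{G}
\end{equation}
The dagger is the formal adjoint in $L^2(dy)$. We write $G\ge0$ if
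$\int F^\dagger GF\,dy\ge0$ for all $\tau$ and all smooth compactly supported
$F(y)$.

\begin{lemma}\label{L2}
(i) A charge operator that vanishes near one point vanishes on the whole box.

\noindent(ii) Let $P_\nu$ be operators (\ref{gen}) on boxes that exhaust
$\mathbb R^d$. Suppose that their coefficients converge, locally uniformly with
all derivatives, to those of
\[
P_\infty=\partial_\tau^2-h^{ij}\partial_i\partial_j-m ,
\]
with $h$ nondegenerate and $h,m$ real constants. Suppose that
$m-h^{ij}\kappa_i\kappa_j>0$ for some real $\kappa$. Then for each $N$, and all
sufficiently large $\nu$, $P_\nu$ has no nonzero charge operator $G\ge0$ of
order at most $N$.
\end{lemma}

\noindent\emph{Proof. Step 1: the coefficients of $G$ obey a closed first-order
system.} Write $\equiv$ for equality modulo differential operators of the form
$\mathcal D\circ P$. Each class has a unique representative of degree at most
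one in $\partial_\tau$, and passing to it does not raise the order. From the
blocks of $G$ form $Z'=G_{00}+G_{01}\partial_\tau$ and
$Z=G_{10}+G_{11}\partial_\tau$. Equation (\ref{G}) says that
\[
\partial_\tau\circ Z'\equiv-\cE^\dagger Z,\qquad
Z'\equiv-(\partial_\tau+b^\dagger)\circ Z .
\]
So $Z$ determines $G$, and $P^\dagger Z\equiv0$, where
$P^\dagger=\partial_\tau^2+\partial_\tau\circ b^\dagger-\cE^\dagger$.

Let $\Pi=\xi_\tau^2-h^{ij}\xi_i\xi_j$, and let $z_j(x,\xi)$, $0\le j\le N+1$, be
the part of degree $j$ in the full symbol of $Z$. We identify polynomials of
degree at most one in $\xi_\tau$ with polynomials modulo $\Pi$. A term
$z\,\partial^\alpha$ of $Z$ contributes to $P^\dagger Z-ZP$ an operator of order
at most $|\alpha|+1$, containing at most two derivatives of $z$. At order
$|\alpha|+1$, derivatives of $z$ enter only through
$(\partial\Pi/\partial\xi_\mu)(\partial_\mu z)\xi^\alpha$. The part of degree
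$j+1$ in $P^\dagger Z-ZP\equiv0$ therefore has the form
\begin{equation}
\cK z_j=(\text{terms linear in }z_j)
+(\text{terms linear in }\partial^\beta z_i,\ i>j,\ |\beta|\le2),
\label{CK}
\end{equation}
where $\cK z=(\partial\Pi/\partial\xi_\mu)\,\partial_\mu z$ modulo $\Pi$.

The operator $\cK$ defines conformal Killing tensors, and it is known to be of
finite type (cf.\ \cite{Ea}). We recall the reason. Freeze $h$ at a point. For a
complex covector $\zeta\ne0$, the symbol $\cK(\zeta)$ is multiplication by a
nonzero linear form modulo $\Pi$. It is injective, because $\Pi$ is irreducible
for $d\ge3$. So its maximal minors have no common zero except $\zeta=0$. By the
Nullstellensatz and Cramer's rule there is $\ell$ such that
\begin{equation}
\zeta^\beta\,\mathbf 1=\Phi_\beta(\zeta)\,\cK(\zeta)\qquad(|\beta|\ge\ell),
\label{Null}
\end{equation}
where $\Phi_\beta$ is a matrix of homogeneous polynomials of degree $|\beta|-1$.
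All nondegenerate $\Pi$ are equivalent over $\mathbb C$, so $\ell$ depends only
on $d$ and $N$. For $s\ge\ell$, consider the linear map from the $s$-th
derivatives of $z_j$ to the leading terms of the $(s-1)$-th derivatives of
$\cK z_j$. By (\ref{Null}) it is injective, so it has a left inverse that
depends smoothly on $h$.

Put $\ell_j=\ell+2j$, and let $\mathbf z$ be the finite vector formed by the
coefficients of all $\partial^\beta z_j$ with $|\beta|<\ell_j$. Differentiate
(\ref{CK}) $\ell_j-1$ times. The right side then contains only components of
$\mathbf z$, since $\ell_j+1<\ell_i$ for $i>j$. Applying the left inverse, we
obtain
\begin{equation}
\partial_\mu\mathbf z=\Gamma_\mu(x)\,\mathbf z ,
\label{ODE}
\end{equation}
where $\Gamma_\mu$ is a smooth function of finitely many derivatives of the
coefficients of $P$. Along any path this is a linear ordinary differential
equation, which proves (i).

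\emph{Step 2: passage to the limit.} Suppose that nonzero $G_\nu\ge0$ of order
at most $N$ exist for infinitely many $\nu$. By (\ref{ODE}),
$\mathbf z_\nu(0)\ne0$. Multiply $G_\nu$ by a positive constant so that
$|\mathbf z_\nu(0)|=1$, and pass to a subsequence on which $\mathbf z_\nu(0)$
converges. The matrices $\Gamma_\mu$ converge with all derivatives. Integrating
(\ref{ODE}) along rays shows that $\mathbf z_\nu$ converges locally uniformly,
and (\ref{ODE}) then gives convergence of all derivatives. The limit is a
nonzero charge operator $G_\infty\ge0$ for $P_\infty$ on all of $\mathbb R^d$.

\emph{Step 3: $G_\infty$ has polynomial coefficients.} We have
$P_\infty^\dagger Z-ZP_\infty=[P_\infty,Z]$. So (\ref{CK}) has constant
coefficients, and the first group of terms on its right is absent. Suppose that
the $z_i$ with $i>j$ are polynomials in $x$. Then so is $\cK z_j$, and by
(\ref{Null}) so is $\partial^\beta z_j=\Phi_\beta(\partial)\cK z_j$ for
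$|\beta|=\ell$. Hence $z_j$ is a polynomial. The claim follows by descending
induction on $j$.

\emph{Step 4: $G_\infty=0$.} Let $\mathcal O$ be the nonempty open set on which
$m-h^{ij}\kappa_i\kappa_j>0$, and let $\rho(\kappa)$ be the positive square root
of this quantity. For $u\in C_c^\infty(\mathcal O;\mathbb C^r)$ put
\[
F_\pm(\tau,y)=\int\big(u,\pm\rho u\big)\,e^{i\kappa\cdot y\pm\rho\tau}\,d\kappa .
\]
These solve $\partial_\tau F=\cA F$. They are Schwartz functions of $y$, and all
their Schwartz seminorms decay exponentially as $\tau\to\mp\infty$. By Step 3
the integral $\int F_\pm^\dagger G_\infty F_\pm\,dy$ converges, and it tends to
zero in that limit. By (\ref{G}) it is independent of $\tau$, so it is zero.
Positivity of $G_\infty$ extends to Schwartz functions by density, and the
Cauchy--Schwarz inequality then gives $G_\infty F_\pm=0$. Since $u$ is
arbitrary, the full symbol of $G_\infty$ at any $\kappa\in\mathcal O$ annihilates
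all vectors $(v,\pm\rho v)$. These span $\mathbb C^{2r}$. The symbol is thus a
polynomial in $\kappa$ that vanishes on $\mathcal O$. So $G_\infty=0$, in
contradiction with Step 2. \done

\noindent\emph{Proof of Theorem \ref{T1}.} Here $d=2n+1\ge3$. For (a) and (b)
take $\tau=t$. Substitute $\Psi=Tf$ in $J^\mu$ and use $Pf=0$ to eliminate
$\partial_\tau^2f$. Integration by parts gives
$\int J^\tau dy=\int F^\dagger GF\,dy$, with the order of $G$ bounded in terms
of $N$. The conservation law is an identity in $F$ once $\partial_\tau F$ is
replaced by $\cA F$, and its integral over $y$ is (\ref{G}). By hypothesis
$G\ge0$. Since $M$ is connected, Lemma \ref{L2}(i) shows that it is enough to
prove $G=0$ on one box.

Take $y_0\in M$ and $a_\nu=e^{t_\nu}\to\infty$. On a box of fixed size about
$(t_\nu,y_0)$ set
\[
t=t_\nu+\tau'/\mu_\nu,\qquad y=y_0+y'/\mu_\nu,\qquad P_\nu=\mu_\nu^{-2}P .
\]
This change of variables preserves the order and the positivity of charge
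operators. We choose $\mu_\nu\to\infty$ so that
\begin{equation}
P_\nu\longrightarrow\partial_{\tau'}^2-g^{ij}(y_0)\,\partial'_i\partial'_j-1 .
\label{lim}
\end{equation}
In each case below $\mu_\nu$ grows at least like $a_\nu^2$, so the last four
terms of (\ref{P}) drop out in the limit.

If $V(y_0)<0$, take $\mu_\nu^2=12\sigma^4a_\nu^6|V(y_0)|$. Then
$w^2/\mu_\nu^2\to0$ and (\ref{lim}) holds. In the remaining case of (a) we have
$k=+1$, $V\ge0$ and $V(y_0)=0$, so also $dV(y_0)=0$. Take $\mu_\nu=ca_\nu^2$.
Then $V(y_0+y'/\mu_\nu)$ and its $y'$-derivatives are locally $O(\mu_\nu^{-2})$.
Hence $a^6V/\mu_\nu^2=O(a_\nu^{-2})$, and (\ref{lim}) holds again.
Lemma \ref{L2}(ii) now proves (a).

If (b) failed, there would be $\varepsilon_\nu\to0$ and nonzero $G_\nu\ge0$ of
bounded order. By Lemma \ref{L2}(i), each is nonzero on every box. Take any
$y_0$, choose $a_\nu\to\infty$ with $\varepsilon_\nu a_\nu\to0$, and put
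$\mu_\nu=ca_\nu^2$. The potential term is $O(\varepsilon_\nu^2a_\nu^2)$, so
(\ref{lim}) holds. This contradicts Lemma \ref{L2}(ii).

For (c), complete $\tau$ near a given point by coordinates $y$ that are constant
along its gradient lines. After division by a function, $P$ has the form
(\ref{gen}), and $h$ has $2n-1\ge1$ negative eigenvalues. The Cauchy problem in
$\tau$ is ill posed, but we do not need it. Any $F$ defines a formal power
series solution of $Pf=0$ at each point. That series agrees to any given order
with a smooth solution, obtained by taking its Taylor polynomials as Cauchy data
in $t$. Conservation and pointwise positivity involve only finitely many
derivatives at a point, so they hold for arbitrary $F$. We thus obtain a charge
operator $G\ge0$ as before. Now dilate about the given point by any
$\mu_\nu\to\infty$. The limit has $m=0$, and $-h^{ij}\kappa_i\kappa_j>0$ for
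some $\kappa$, so $G=0$ by Lemma \ref{L2}. A nonnegative density with zero
integral vanishes. Since $F$ can be cut off without changing it near a point,
this proves (c). \done

For one supermultiplet with $W=0$ and $k=+1$ we can account for all physical
states: \emph{a conserved density $J^t\ge0$ cannot depend on $B$, $C$ or $D$.}
Indeed, if
$(\partial_t^2+2\partial_t-w^2-\lambda\partial_\phi\partial_{\bar\phi})v=0$, then
\[
B=\partial_{\bar\phi}(\partial_t+2+w)v,\qquad
C=\lambda\,\partial_\phi\partial_{\bar\phi}v,\qquad
D=\partial_\phi(\partial_t+2-w)v
\]
solve (\ref{BD}) and (\ref{CC}) with $\delta=2$. The equation for $v$ has the
form (\ref{P}), so the proof of (a) shows that $J^t$ vanishes on these states.
Since $w\ne0$, the two functions $(\partial_t+2\pm w)v$ can be prescribed freely
on a slice. Hence $B$ and $D$ can be given arbitrary Taylor polynomials at a
point of that slice. These fix all derivatives of $B,C,D$ at the point, through
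(\ref{BD}) and $2wC=\lambda(\partial_\phi B-\partial_{\bar\phi}D)$. So $J^t$
vanishes on every solution with $A=E=0$, and the Cauchy--Schwarz inequality
removes the cross terms. Only densities of the non-propagating components
survive, such as $e^w|A|^2+e^{-w}|E|^2$.

Some hypothesis is needed in (a). Take $k=0$, $W=0$ and $K=-3\ln(\phi+\bar\phi)$,
with $\phi=y_1+iy_2$ and $y_1>0$. Then $\lambda=16y_1^2$, and (\ref{BD}),
(\ref{CC}) imply that $u=aC/\sqrt{y_1}$ obeys
$\partial_t^2u=4y_1\partial_i(y_1\partial_iu)$. Hence
\[
J^t=\frac{|\partial_tu|^2}{4y_1}+y_1\,\partial_i\bar u\,\partial_iu,\qquad
J^i=-2y_1\,\mathrm{Re}\,(\partial_t\bar u\,\partial_iu)
\]
is conserved. If its charge vanishes on a wave packet, then $C=0$. The other
components are then holomorphic or antiholomorphic with compact support, so they
vanish too. This flat model thus has a positive conserved charge, while the
closed model with the same $K$ has none.

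The method also answers the question of \cite{BG} for Bianchi type IX. With the
flat minisuperspace metric, the supercharges of that paper satisfy
$Q^2=\tilde Q^2=0$ and
\[
\{Q,\tilde Q\}=\partial_\alpha^2-\partial_{\beta_+}^2-\partial_{\beta_-}^2
+e^{4\alpha}U(\beta)+e^{2\alpha}m(\beta),\qquad U(0)=-1,
\]
where $m$ is a smooth matrix. If $f$ is annihilated by this operator, then
$Q\tilde Qf$ is a physical state, and the symbol of $Q\tilde Q$ does not vanish
on the null cone. Dilating about $\beta=0$ with $\mu_\nu=e^{2\alpha_\nu}\to\infty$
gives (\ref{lim}). So here too a nonnegative conserved charge of any order
vanishes on all wave packets $Q\tilde Qf$.

It remains to see what is conserved in the general FRW model. Let $f,f'$ be
invariant solutions of $Pf=0$ on a slab, with compact spatial support. By Green's
formula their Klein--Gordon product is
\[
(f,f')=i\langle f,[H,\chi]f'\rangle ,
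\]
where $\chi(t)$ is any smooth function that rises from $0$ to $1$ inside the
slab. This product is Hermitian and conserved. It is nondegenerate, because
invariant vectors are orthogonal to the complementary space
$\mathrm{im}\,L+\mathrm{im}\,\Lambda$, so that the fibre product is
nondegenerate on them. The following construction is an analogue of the
supergroup average in \cite{HS}.

\begin{theorem}\label{T2}
For all $n$, $K$, $W$ and $k=0,+1$, any two wave packets $\Psi=Tf$ and
$\Psi'=Tf'$ have $(\Psi,\Psi')=0$. The formula
$\langle\!\langle\Psi,\Psi'\rangle\!\rangle=(f,\Psi')$ defines a conserved,
nondegenerate Hermitian form on wave packets. Under the hypothesis of
Theorem \ref{T1}(a) this form is indefinite.
\end{theorem}

\noindent\emph{Proof.} We have $T^*=T$ and $[H,T]=0$, and both $[H,\chi]f'$ and
$[\chi,T]f'$ have compact support. Therefore
\[
(f,Tf')-(Tf,f')=i\langle f,H[\chi,T]f'\rangle=i\langle Hf,[\chi,T]f'\rangle=0 .
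\]
Thus $(f,\Psi')=(\Psi,f')$ depends only on $\Psi$ and $\Psi'$, and it is
Hermitian. If it vanishes for all $f$, then $\Psi'=0$. Also
$(\Psi,\Psi')=(f,T\Psi')=0$, because $Q^*\Psi'=0$. Finally, $(f,Tf)$ is given by
a nonzero charge operator $G$ for $P$. The proof of Theorem \ref{T1}(a) excludes
both $G\ge0$ and $-G\ge0$. \done

To sum up, the supersymmetry constraints do yield conservation laws, namely
(\ref{bil}) and the form in Theorem \ref{T2}. In a closed universe whose scalar
potential is not everywhere positive, they yield no local probability density
for propagating states, at any derivative order. One case of the closed model
remains open. If $V>0$ everywhere and the scale factor is the clock, we exclude
each order $N$ only for a sufficiently weak superpotential.

The proof also locates the obstruction. It was attributed in \cite{M1} to the
phase of $\phi$ ceasing to be a cyclic coordinate, but both (\ref{bil}) and
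Theorem \ref{T1} hold whether or not $K$ has any symmetry. What matters is a
large region of minisuperspace in which some modes are classically forbidden. On
the scale of those modes a local charge can grow only polynomially, whereas the
modes decay exponentially in one direction of time. A nonnegative charge must
then vanish on them. Being polynomial in the momenta, it vanishes on the
oscillating modes as well.

\section*{Acknowledgements}

The question, and the one-multiplet equations used for comparison, are taken
from the work of Moniz \cite{M1,M2} and of Bene and Graham \cite{BG}. The
Lefschetz action in quantum mechanics on K\"ahler cones is used in \cite{DZ}.
The algebra of (\ref{Q}) is of the $su(2|1)$ type studied for rigid
supersymmetry in \cite{Sm,IS}.

\end{document}
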